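# THE LEFSCHETZ THEOREM FOR PRODUCTS WITH HEREDITARILY DECOMPOSABLE TREE-LIKE CONTINUA

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Let $X$ be a $\lambda$-dendroid, that is, a hereditarily decomposable tree-like continuum, and let $Q$ be a connected compact absolute neighborhood retract. It is shown that every self-map of $X\times Q$ with nonzero Lefschetz number has a fixed point. In particular, the cylinder over every $\lambda$-dendroid has the fixed point property. This settles, for $\lambda$-dendroids, a question of Bing from 1969, where the planar case was established by Mańka. The proof uses the fixed point index in $Q$ to assign weights to the directions leading away from a subcontinuum of $X$, and shows that there is no minimal subcontinuum from which no weight escapes.

## CHAPTER I. BASIC TERMINOLOGY

**Definition 1.1.** A *continuum* is a nonempty compact connected metric space, and a *map* is a continuous function. A space has the *fixed point property* if each of its self-maps has a fixed point. The *cylinder* over $X$ is $X\times[0,1]$.

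**Definition 1.2.** A continuum is *hereditarily decomposable* if each nondegenerate subcontinuum is a union of two smaller subcontinua. It is *hereditarily unicoherent* if any two subcontinua have connected intersection. A *$\lambda$-dendroid* is a continuum with both properties. A *dendroid* is an arcwise connected $\lambda$-dendroid.

By [8], the $\lambda$-dendroids are exactly the hereditarily decomposable tree-like continua.

**Definition 1.3.** For a nonempty subset $S$ of a $\lambda$-dendroid, $\langle S\rangle$ denotes the smallest subcontinuum containing $S$. We write $\langle p,u\rangle$ for $\langle\{p,u\}\rangle$.

The following two classical results are the principal tools.

**Proposition 1.4** (Kuratowski [17, §48]). *Let $p$ and $u$ be distinct points of a $\lambda$-dendroid and $L=\langle p,u\rangle$. There is a map $\mu$ of $L$ onto $[0,1]$, with $\mu(p)=0$ and $\mu(u)=1$, whose point inverses are connected and nowhere dense in $L$.*

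Such a $\mu$ is called a *Kuratowski map from $p$ to $u$*. The inverse image of each interval under $\mu$ is connected.

**Proposition 1.5** (see [6]). *Let $Q$ be a compact absolute neighborhood retract (ANR). To each map $g:Q\to Q$ and each open $U\subseteq Q$ with no fixed point of $g$ on its boundary there is assigned an integer $\operatorname{ind}(g,U)$ so that*

1. *it depends only on $g$ and the set of fixed points in $U$, is zero if that set is empty, and is additive over disjoint open sets;*
2. *$\operatorname{ind}(g,Q)$ is the Lefschetz number of $g$;*
3. *it is unchanged when $g$ is replaced by a sufficiently close map.*

**Definition 1.6.** Let $X$ be a $\lambda$-dendroid and $Q$ be a connected compact ANR. The *Lefschetz number* of a map $f=(h,\tau):X\times Q\to X\times Q$ is that of $\tau(x,\cdot):Q\to Q$. It is independent of $x$, by Proposition 1.5 and the connectedness of $X$.

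## CHAPTER II. INTRODUCTION

In 1951, R.H. Bing [2] proved that a $\lambda$-dendroid containing no triod is chainable, and O.H. Hamilton [12] proved that chainable continua have the fixed point property. In 1956, E. Dyer [9] extended Hamilton's theorem to products of chainable continua, and so to their cylinders. It is natural to ask how far from chainable a tree-like continuum can be, and how much of this fixed point theory survives.

The first question has been pursued by W.T. Ingram [15], P. Minc [20], C.T. Kennaugh [16], and L.C. Hoehn and H.A. Maldonado-Garcia [13]. For each $n\ge3$, there is a simple-$n$-od-like continuum which is not simple-$(n-1)$-od-like although its proper nondegenerate subcontinua are arcs. These examples are indecomposable, as Bing's theorem requires. In the presence of indecomposability, the fixed point property itself can fail, as shown by D.P. Bellamy [1] in 1980. The present work concerns the second question for the remaining tree-like continua, the $\lambda$-dendroids, in which the failure of chainability is due to triods alone.

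K. Borsuk [4] proved in 1954 that dendroids have the fixed point property, and R. Mańka [18] proved the same for $\lambda$-dendroids in 1976. Cylinders have been more resistant. Questions 9 and 10 of Bing's 1969 article [3] ask whether the property passes from a one-dimensional continuum, or from a plane continuum, to its cylinder. For one-dimensional continua in general the answer is negative, by an example of M. Sobolewski [21]. The corresponding statement for cones fails even for $\lambda$-dendroids: A. Illanes [14] showed that the cone over a ray spiraling onto a simple triod admits a map without fixed points.

The closest positive result is Mańka's theorem [19], published in 2001, that the cylinder over a *planar* $\lambda$-dendroid has the fixed point property. Fans and smooth dendroids are covered by J.B. Fugate's small retractions onto trees [10], [11], and R. Cauty [7] announced such retractions for all dendroids. That method cannot reach $\lambda$-dendroids, since already the $\sin(1/x)$ curve has no such retractions. To the author's knowledge, the general case has remained open. It is a consequence of the following, proved in Chapter IV.

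**Theorem.** *Let $X$ be a $\lambda$-dendroid and $Q$ be a connected compact ANR. Every self-map of $X\times Q$ with nonzero Lefschetz number has a fixed point.*

The strategy of following an irreducible continuum toward the image of a point, and passing to its last layer, goes back to [4] and [18]. The use of the fixed point index with a parameter goes back to F.E. Browder [5]. Here each $x\in X$ is given not one image but a set of them, weighted by the index of $\tau(x,\cdot)$. The product structure ensures that all of these images lie in one arcwise connected set. As a result, a direction which is not entered along an arc receives either all of them or none. Chapter III uses this to show that the escape of weight from a subcontinuum is a stable condition. The theorems of [18] and [19] are not used, and the case in which $Q$ is a point gives a short proof of the fixed point property for $\lambda$-dendroids.

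## CHAPTER III. PRELIMINARIES

In this chapter, directions at a subcontinuum are defined and given weights. The main result is Proposition 3.12, on the stability of exits. Throughout, $X$ is a $\lambda$-dendroid with metric $d$, and the continua considered are subcontinua of $X$ unless otherwise stated.

### 3.1 Directions

**Lemma 3.1.** *If a continuum $M$ meets each of two intersecting continua $A$ and $B$, then $M$ meets $A\cap B$.*

*Proof.* The connected set $M\cap(A\cup B)$ is the union of the nonempty closed sets $M\cap A$ and $M\cap B$. ∎

**Lemma 3.2.** *Let $\mu$ be a Kuratowski map of $L=\langle p,u\rangle$ from $p$ to $u$.*

1. *If a continuum $M\subseteq L$ meets $\mu^{-1}(s)$ and $\mu^{-1}(t)$, where $s<t$, then $M\supseteq\mu^{-1}((s,t))$. If $s=0$, then $M\supseteq\mu^{-1}([0,t))$.*
2. *$\mu^{-1}(0)=\{x\in L:\langle x,u\rangle=L\}$.*

*Proof.* 1) The continuum $\mu^{-1}([0,s])\cup M\cup\mu^{-1}([t,1])$ contains $p$ and $u$, and so equals $L$. The second statement follows since $\mu^{-1}(0)$ is nowhere dense.

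2) If $\mu(x)=0$, then $\langle x,u\rangle$ contains the dense set $\mu^{-1}([0,1))$ by (1). If $\mu(x)>0$, then $\langle x,u\rangle\subseteq\mu^{-1}([\mu(x),1])\ne L$. ∎

**Definition 3.3.** Let $Y$ be a continuum and $u\notin Y$. By Lemma 3.1, the continua which contain $u$ and meet $Y$ are closed under finite intersections. By compactness there is a smallest one, denoted $[Y,u]$. It equals $\langle p,u\rangle$ for each $p\in[Y,u]\cap Y$.

Call $u,v\in X\setminus Y$ equivalent if $\langle u,v\rangle$ misses $Y$. The equivalence classes are the *directions at $Y$*. A continuum missing $Y$ lies in a single direction.

**Lemma 3.4.** *For each direction $D$ at $Y$ there is a continuum $T$, disjoint from $D$, with the following properties.*

1. *If $u\in D$, $p\in[Y,u]\cap Y$, and $\mu$ is a Kuratowski map from $p$ to $u$, then $T=\mu^{-1}(0)$, $[Y,u]\setminus T\subseteq D$, and $[Y,u]\cap Y=T\cap Y$.*
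2. *Every continuum which meets $D$ and is not contained in $D$ contains $T$.*

*Proof.* Fix $u,p,\mu$, and let $L=[Y,u]$ and $T=\mu^{-1}(0)$. By Lemma 3.2(2), $L\cap Y\subseteq T$ and $T\cap D=\emptyset$. For $s>0$, the continuum $\mu^{-1}([s,1])$ contains $u$ and misses $Y$. Thus $L\setminus T\subseteq D$.

Suppose a continuum $M$ contains $v\in D$ and is not contained in $D$. Then $M$ meets $Y$, and so $L\subseteq M\cup\langle u,v\rangle$. Since $\langle u,v\rangle\subseteq D$, it follows that $T\subseteq M$.

Let $T'$ be obtained from other choices $u',p',\mu'$. By what was just shown, $T\subseteq[Y,u']\setminus D=T'$. By symmetry, $T=T'$. ∎

**Definition 3.5.** The continuum $T$ is the *mouth* of $D$, and the continuum $T\cap Y$ is the *gate* of $D$. The direction $D$ is *straight* if $[Y,u]$ is an arc for some $u\in D$.

**Lemma 3.6.** *The mouth of a straight direction at $Y$ is a single point of $Y$. If an arcwise connected set meets a direction $D$ and is not contained in $D$, then $D$ is straight.*

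*Proof.* The first claim follows from Lemma 3.2(2). For the second, an arc from $u\in D$ to a point outside $D$ meets $Y$. Its part from $u$ to the first point in $Y$ is $[Y,u]$. ∎

### 3.2 Weights

From here through Proposition 4.5, let $Q$ be a connected compact ANR, and suppose $f=(h,\tau):X\times Q\to X\times Q$ has Lefschetz number $\Lambda\neq0$ and has no fixed point.

For $C\subseteq X$, let
$$H(C)=h(C\times Q)\qquad\text{and}\qquad Z_C=\{(x,q)\in C\times Q:\tau(x,q)=q\}.$$
We write $H(x)$ and $Z_x$ when $C=\{x\}$. The set $H(C)$ is a continuum whenever $C$ is. Since $Q$ is a locally connected continuum, each $H(x)$ is arcwise connected. Since $Z_X$ is compact, there is $c>0$ so that
$$d(h(x,q),x)>c\quad\text{for all }(x,q)\in Z_X.$$

**Definition 3.7.** The points of $h(Z_x)$ are the *targets* of $x$. A set $S\subseteq X$ is *admissible over* a continuum $C$ if $Z_C\cap h^{-1}(S)$ is open and closed in $Z_C$. If $S$ is admissible over $\{x\}$, its *weight at $x$* is
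$$w_x(S)=\operatorname{ind}(\tau(x,\cdot),U),$$
where $U\subseteq Q$ is an open set which contains the fixed points $q$ of $\tau(x,\cdot)$ with $h(x,q)\in S$ and whose closure contains no other fixed points.

By Proposition 1.5, $w_x$ is finitely additive and $w_x(X)=\Lambda$. The number $w_x(S)$ depends only on which targets of $x$ belong to $S$, and it is zero if none do.

**Lemma 3.8.** *If $S$ is admissible over a continuum $C$, then $w_x(S)$ is the same for all $x\in C$.*

*Proof.* The sets $Z_C\cap h^{-1}(S)$ and $Z_C\setminus h^{-1}(S)$ are compact. Hence a set $U$ chosen for $x_0\in C$ in Definition 3.7 also serves for all $x\in C$ near $x_0$. By Proposition 1.5(3), $w_x(S)$ is locally constant on $C$. ∎

**Lemma 3.9.** *If $y$ is in the gate of a direction $D$, then $D$ is admissible over $\{y\}$.*

*Proof.* Let $(y,q)\in Z_y$. Since $h(y,q)\ne y$, there is a closed connected neighborhood $V$ of $q$ so that the continuum $h(\{y\}\times V)$ misses $y$. By Lemma 3.4(2), this continuum either lies in $D$ or misses $D$. ∎

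### 3.3 Exits and Traps

**Definition 3.10.** A direction $D$ at $Y$ is an *exit of $Y$* if $w_y(D)\neq0$ for every $y$ in its gate. A continuum with no exit is a *trap*.

**Lemma 3.11.** *If $D$ is an exit with gate $G$ and is not straight, then $H(G)\subseteq D$.*

*Proof.* For $y\in G$, the arcwise connected set $H(y)$ contains a target lying in $D$. Apply Lemma 3.6. ∎

Thus either the gate of an exit is a point, or $w_y(D)=\Lambda$ throughout the gate. In both cases $w_y(D)$ is constant on the gate. Its value is the *weight* of the exit.

**Proposition 3.12.** *Let $D$ be an exit of $Y$ with gate $G$ and weight $w$. There exist $u\in D$ and an open set $N\supseteq G$ so that the following holds, where $L=[Y,u]$. Suppose $C$ and $Y'$ are continua with*
$$G\subseteq C\subseteq L\cap N\qquad\text{and}\qquad\emptyset\ne Y'\cap L\subseteq C.$$
*Then $u\notin Y'$. Moreover, if $D'$ is the direction at $Y'$ containing $u$, then for each $x\in C$*

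1. *a target of $x$ lies in $D$ if and only if it lies in $D'$, and*
2. *$w_x(D)=w$.*

*In particular, $D'$ is an exit of $Y'$ of weight $w$.*

*Proof.* We first choose $u$ and $N$ so that each $C$ as above satisfies the following condition.

$(*)$ $D$ is admissible over $C$, and there is a continuum $M$ which misses $C$, contains $u$, and contains $h(Z_C)\cap D$.

*Case 1: $D$ is not straight.* By Lemma 3.11, the continuum $H(G)$ lies in $D$. Let $u\in H(G)$. Choose disjoint open sets $O\supseteq H(G)$ and $O'\supseteq Y$, and let
$$N=\{x\in O':H(x)\subseteq O\}.$$
This set is open since $Q$ is compact. The continuum $M=H(C)$ contains $u$ and misses $C\cup Y$. Hence $M\subseteq D$, and $(*)$ holds.

*Case 2: $D$ is straight.* Then $G=\{y\}$ for some $y$. Choose $u\in D$ so that $L$ is an arc. Choose a nondegenerate subarc $C_0$ of $L$ containing $y$, and finitely many subcontinua $Q_i$ of $Q$ whose interiors cover $Q$, so that $C_0$ and all of the continua $E_i=h(C_0\times Q_i)$ have diameter less than $c/2$. Retain only those $i$ for which $C_0\times Q_i$ meets $Z_X$.

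Each retained $E_i$ contains a point at distance more than $c$ from a point of $C_0$, and so misses $C_0$. By Lemma 3.4(2), it either lies in $D$ or misses $D$. Hence $D$ is admissible over $C_0$.

Let $M$ be the smallest continuum containing $u$ and those retained $E_i$ which lie in $D$. There are finitely many of these, so $M\subseteq D$ and $y\notin M$. Let $N$ be a neighborhood of $y$, open in $X$, which misses $M$ and satisfies $L\cap N\subseteq C_0$. Then $(*)$ holds.

Now let $C$ and $Y'$ be given. Conclusion (2) follows from $(*)$ and Lemma 3.8. If $Y'$ met $M$, it would meet $L\cap M$ by Lemma 3.1. This is impossible, since $Y'\cap L\subseteq C$ and $C\cap M=\emptyset$. Thus $u\notin Y'$ and $M\subseteq D'$.

On the other hand, $D'\subseteq D$. Indeed, if $v\notin D$, then $\langle u,v\rangle$ meets $Y$, so it contains $L$ and meets $Y'$. This gives (1).

Finally, $[Y',u]\subseteq L$, and so the gate of $D'$ lies in $Y'\cap L\subseteq C$. The last claim follows from (1) and (2). ∎

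A pair $(u,N)$ as in Proposition 3.12 is called a *witness* for $D$.

**Corollary 3.13.** *Let $K$ be a trap, $Y\subseteq K$ be a continuum, and $D$ be an exit of $Y$ with gate $G$ and witness $(u,N)$. Then $K\cap[Y,u]$ properly contains $G$.*

*Proof.* Otherwise Proposition 3.12, with $C=G$ and $Y'=K$, gives an exit of $K$. ∎

**Proposition 3.14.** *There is a nondegenerate trap $K$ every proper subcontinuum of which has an exit. Moreover, there is $a\in K$ with $H(a)\cap K\ne\emptyset$.*

*Proof.* The continuum $X$ is a trap, since there are no directions at $X$.

Let $Y$ be the intersection of a chain of traps $K_\alpha$. Suppose $Y$ has an exit with gate $G$ and witness $(u,N)$, and let $L=[Y,u]$. Since $\bigcap_\alpha(K_\alpha\cap L)=G$, some $K_\alpha\cap L$ lies in $N$. Proposition 3.12, with $C=K_\alpha\cap L$ and $Y'=K_\alpha$, gives an exit of $K_\alpha$, a contradiction. By Zorn's lemma there is a minimal trap $K$.

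Let $y\in X$. Every direction at $\{y\}$ has gate $\{y\}$, and $y$ is not a target of itself. By Lemma 3.9, the directions at $\{y\}$ partition the compact set $Z_y$ into open sets. So only finitely many of them contain targets of $y$, and
$$\sum_D w_y(D)=\Lambda\neq0,\tag{3.1}$$
where the sum is over the directions at $\{y\}$. Thus $\{y\}$ has an exit, and $K$ is nondegenerate.

If $H(K)$ missed $K$, it would lie in a single direction at $K$, which would be an exit of weight $\Lambda$. This gives the point $a$. ∎

## CHAPTER IV. THE FIXED POINT THEOREM

Let $K$ and $a$ be as in Proposition 3.14. In this chapter, a family of irreducible subcontinua of $K$ issuing from $a$ is defined. It is shown that this family has a maximal member (Proposition 4.3) and that each member is properly contained in another (Proposition 4.5). This contradiction proves the theorem.

### 4.1 Routes

**Definition 4.1.** A *route* is a continuum $J=\langle a,b\rangle$ with $b\in K$. Its *end* is
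$$e(J)=\{x\in J:\langle a,x\rangle=J\}.$$
A direction $D$ at $e(J)$ is *backward* if $[e(J),u]$ meets $J\setminus e(J)$ for some $u\in D$. The route $J$ is *good* if $e(J)$ has no backward exit of weight $\Lambda$.

The route $\{a\}$ is good. If $J\neq\{a\}$, then $e(J)=\nu^{-1}(0)$, where $\nu$ is a Kuratowski map from $b$ to $a$, and $a\notin e(J)$. In all cases $e(J)$ is a proper subcontinuum of $K$.

**Lemma 4.2.** *Let $D$ be a backward direction at $E=e(J)$. For every $u\in D$, the continuum $[E,u]$ contains a neighborhood of $E$ in $J$. In particular, the gate of $D$ is $E$. If $D$ is also straight, then $E$ is a point and $a\in D$.*

*Proof.* Choose $v\in D$ so that $[E,v]$ meets $J\setminus E$. By Lemma 3.2(1), the continuum $[E,v]\cap J$ contains $\nu^{-1}([0,t))$ for some $t>0$. For $u\in D$, we have $[E,v]\subseteq[E,u]\cup\langle u,v\rangle$, and the closed set $\langle u,v\rangle$ misses $E$. This gives the first claim.

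If $D$ is straight, then $E$ is a point by Lemma 3.6, and $[E,u]\setminus E\subseteq D$ by Lemma 3.4. So $D$ contains a point $x\in J\setminus E$. The continuum $\nu^{-1}([\nu(x),1])$ joins $x$ to $a$ and misses $E$, and so $a\in D$. ∎

**Proposition 4.3.** *There is a maximal good route.*

*Proof.* Consider a nonempty chain of good routes with no largest member, and let $J$ be the closure of its union. By Zorn's lemma, it suffices to show that $J$ is a good route. Choose a strictly increasing sequence $J_1\subset J_2\subset\cdots$ from the chain whose union is dense in $J$. Let $E_n=e(J_n)$ and $b_n\in E_n$. The points $b_n$ are distinct. A proper subcontinuum of $J$ containing $a$ contains only finitely many of them.

**Claim.** $J$ is a route.

Let $M_n=\langle\{b_m:m\ge n\}\rangle$ and $M=\bigcap_nM_n$. Let $P=\{a\}$ if $a\in M$, and let $P=[M,a]$ otherwise. Then $P$ is a route contained in $J$. Each continuum $P\cup M_n$ equals $J$, and so $P\cup M=J$.

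Suppose $P\neq J$. Then $b_n\in M\setminus P$ for all large $n$. Hence $M$ is nondegenerate and $M=M_n$ for all large $n$. Write $M=A\cup B$, where $A$ and $B$ are proper subcontinua of $M$ and $A$ meets $P$.

If $P\cup A=J$, then $b_n\in A$ for all large $n$, giving $M\subseteq A$. If $P\cup A\ne J$, then $b_n\in B$ for all large $n$, giving $M\subseteq B$. Both are contradictions. Thus $J=P$.

**Claim.** $J$ is good.

Let $E=e(J)=\nu^{-1}(0)$, where $\nu$ is a Kuratowski map with $\nu(a)=1$. Let $s_n$ be the minimum of $\nu$ on $J_n$. Since $J_n\ne J$ and the union of the $J_n$ is dense, $s_n>0$ and $s_n\to0$. For $x\in E_n$,
$$J_n=\langle a,x\rangle\subseteq\nu^{-1}([\nu(x),1]),$$
and so $E_n\subseteq\nu^{-1}(s_n)$.

Suppose $E$ has a backward exit of weight $\Lambda$, with witness $(u,N)$, and let $L=[E,u]$. By Lemma 4.2, its gate is $E$, and there is $t\in(0,1)$ so that $C=\nu^{-1}([0,t])\subseteq L\cap N$. Choose $n$ with $s_n<t$. By Proposition 3.12 with $Y'=E_n$, the direction at $E_n$ containing $u$ is an exit of weight $\Lambda$.

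The continuum $[E_n,u]\cup\nu^{-1}([0,s_n])$ contains $u$ and meets $E$, and so it contains $L$. Hence $[E_n,u]$ contains $\nu^{-1}((s_n,t))$. By Lemma 3.2(1), this nonempty set lies in $J_n\setminus E_n$. So the exit is backward, contradicting that $J_n$ is good. ∎

### 4.2 Extending a Route

In this section, a good route is prolonged by means of an exit. The case in which the mouth of the exit lies in the continuum being left is treated first. The general case is then handled by passing to the part of the mouth lying in $K$.

**Proposition 4.4.** *Let $J$ be a route and $Y\subseteq K$ be a continuum with $\emptyset\neq Y\cap J\subseteq e(J)$. Suppose $Y$ has an exit $D$ whose mouth $T$ lies in $Y$, and that $[Y,v]\cap J\subseteq Y$ for all $v\in D$. Then $J$ is properly contained in a good route.*

*Proof.* Let $(u,N)$ be a witness for $D$, let $L=[Y,u]$, and let $\mu$ be a Kuratowski map of $L$ with $\mu^{-1}(0)=T$ and $\mu(u)=1$. The gate of $D$ is $T$. The continuum $A=J\cup Y$ satisfies $A\cap L=T$.

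By Corollary 3.13 and Lemma 3.2(1), there is $s\in(0,1)$ so that
$$C=\mu^{-1}([0,s])\subseteq K\cap N.$$
Let $R$ be the closure of $\mu^{-1}([0,s))$, and let $F=R\cap\mu^{-1}(s)$. By compactness, $F$ is nonempty.

Let $b\in F$. The route $\langle a,b\rangle$ lies in the continuum $A\cup R$. By Lemma 3.1 it meets $A\cap L=T$. By Lemma 3.2(1), its intersection with $L$ then contains $R$. In particular it contains $F$, and so $J'=\langle a,b\rangle$ is independent of $b\in F$. Also $J'\cap L=R$.

Each point of $J'\setminus F$ lies in a continuum $A\cup\mu^{-1}([0,s'])$ with $s'<s$. Such a continuum contains $a$ and misses $F$. Therefore $e(J')=F$.

Since $J'$ meets both $J$ and $Y$, it meets $J\cap Y\subseteq e(J)$ by Lemma 3.1. Thus $J\subseteq J'$. The inclusion is proper, since $F$ misses $J$.

It remains to show that $J'$ is good. Apply Proposition 3.12 with $Y'=F$, and let $D^+$ be the direction at $F$ containing $u$. The continuum $[F,u]$ lies in $\mu^{-1}([s,1])$, which meets $J'$ only in $F$. By Lemma 4.2, $D^+$ is not backward.

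Suppose $D^-$ is a backward exit of $F$, and let $y\in F$. Then $y$ is in the gate of $D^-$, and so $y$ has a target in $D^-$. By Proposition 3.12, $w_y(D)\neq0$, and the targets of $y$ in $D$ lie in $D^+$. Thus $H(y)$ meets both $D^-$ and $D^+$. By Lemmas 3.6 and 4.2, $D^-$ is straight and $a\in D^-$.

Let $z$ be a target of $y$ which is not in $D$. An arc in $H(y)$ from $z$ to a point of $D$ meets $Y$. Its part $I$ from $z$ to the first point in $Y$, possibly degenerate, misses $D$, because the points of $I\setminus Y$ are in the same direction at $Y$ as $z$. Since $F\subseteq L\setminus T\subseteq D$, the continuum $I\cup A$ misses $F$. It contains $z$ and $a$, and so $z\in D^-$.

Hence the targets of $y$ in $D^-$ are exactly those not in $D$, and
$$w_y(D^-)=\Lambda-w_y(D)\neq\Lambda.$$
So $J'$ is good. ∎

**Proposition 4.5.** *Every good route is properly contained in a good route.*

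*Proof.* Let $J$ be a good route and $E=e(J)$.

**Claim.** $E$ has an exit which is not backward.

As a proper subcontinuum of $K$, $E$ has an exit $D_0$. Suppose $D_0$ is backward. Then its weight is not $\Lambda$, and so it is straight by Lemma 3.11. By Lemma 4.2, $E=\{y\}$ for some $y$, and $a\in D_0$. By (3.1), some other direction $D_1$ at $\{y\}$ has nonzero weight at $y$, and so is an exit. Since $H(y)$ meets both $D_0$ and $D_1$, the direction $D_1$ is straight. It does not contain $a$, and so it is not backward, by Lemma 4.2. This proves the claim.

Let $D$ be an exit of $E$ which is not backward, with mouth $T$ and gate $G$. Then
$$[E,v]\cap J=G\quad\text{for all }v\in D.\tag{4.1}$$
If $T\subseteq E$, Proposition 4.4 applies with $Y=E$. Suppose $T\not\subseteq E$. Then $D$ is not straight, and $H(G)\subseteq D$ by Lemma 3.11.

Let $Y=T\cap K$. This is a continuum, and $Y\cap J=G$ by (4.1). It is a proper subcontinuum of $K$, for the following reason. If $J\neq\{a\}$, then $a\notin G$, and so $a\notin Y$. If $J=\{a\}$, then $H(a)\subseteq D$ misses $T$ while $H(a)$ meets $K$, and so $K\not\subseteq T$.

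Thus $Y$ has an exit $D_2$. Let $T_2$ be its mouth and $G_2$ be its gate.

*Case 1: $G_2\cap G\neq\emptyset$.* Let $y\in G_2\cap G$, and let $u$ be a target of $y$ in $D_2$. Then $u\in H(G)\subseteq D$. For $v\in D_2$, the continuum $\langle u,v\rangle$ misses $y$. It therefore misses $E$, since otherwise it would contain $[E,u]$, which contains $y$. So $D_2\subseteq D$, and
$$[Y,v]=\langle y,v\rangle=[E,v]\quad\text{for all }v\in D_2.$$
By Lemmas 3.2(2) and 3.4, $T_2=T$, and so $G_2=Y$. By (4.1), $[Y,v]\cap J\subseteq Y$ for all $v\in D_2$.

By Corollary 3.13, there is $v\in D_2$ for which the continuum $K\cap[Y,v]$ properly contains $Y=K\cap T$. This continuum meets both $T$ and $[Y,v]\setminus T$, and so contains $T$ by Lemma 3.2(1). Thus $T_2=T=Y$, and Proposition 4.4 applies to $Y$ and $D_2$.

*Case 2: $G_2\cap G=\emptyset$.* For $v\in D_2$, the continuum $[Y,v]$ meets $Y$ exactly in $G_2$, and so misses $Y\cap J=G$. By Lemma 3.1,
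$$[Y,v]\cap J=\emptyset\quad\text{for all }v\in D_2.\tag{4.2}$$
If $T_2\subseteq Y$, Proposition 4.4 applies to $Y$ and $D_2$. Suppose $T_2\not\subseteq Y$. Then $D_2$ is not straight, and $H(G_2)\subseteq D_2$.

Let $J'=[G_2,a]$ and $E'=e(J')$. Then $J'$ is a route contained in $J\cup Y$, and $\emptyset\ne J'\cap G_2\subseteq E'$. By Lemma 3.1, $J'$ meets $J\cap Y\subseteq E$, and so $J\subseteq J'$. The inclusion is proper, since $G_2$ misses $J$.

Suppose $E'$ has a backward exit $D^-$, and let $y\in J'\cap G_2$. By Lemma 4.2, $y$ is in the gate of $D^-$, and so $y$ has a target $v\in D^-$. Also $v\in H(G_2)\subseteq D_2$. The continuum $[Y,v]$ contains $v$ and the point $y$ of $E'$, and so $[E',v]\subseteq[Y,v]$. By (4.2),
$$[E',v]\cap J'\subseteq[Y,v]\cap(J\cup Y)\cap J'=G_2\cap J'\subseteq E'.$$
This contradicts Lemma 4.2, since $E'$ is nowhere dense in $J'$. So $J'$ is good. ∎

### 4.3 The Theorem and Its Consequences

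**Theorem 4.6.** *Let $X$ be a $\lambda$-dendroid and $Q$ be a connected compact ANR. Every self-map of $X\times Q$ with nonzero Lefschetz number has a fixed point.*

*Proof.* For a map with nonzero Lefschetz number and no fixed point, Propositions 4.3 and 4.5 contradict each other. ∎

**Corollary 4.7.** *The product of a $\lambda$-dendroid and a compact absolute retract has the fixed point property. In particular, so does the cylinder over every $\lambda$-dendroid.*

*Proof.* Every self-map of a compact absolute retract has Lefschetz number $1$. ∎

**Corollary 4.8.** *Let $X$ be a $\lambda$-dendroid. Let $\{Y_i\}$ be any family of continua, each of which admits, for every $\epsilon>0$, a retraction onto a compact absolute retract moving points less than $\epsilon$. Then $X\times\prod_iY_i$ has the fixed point property.*

By [10] and [11], the $Y_i$ may be taken to be fans or smooth dendroids.

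*Proof.* Suppose $g$ is a self-map of the product with no fixed point. By compactness there are $\epsilon>0$ and a finite set $F$ of indices so that, at every point, $g$ moves the $X$-coordinate or one of the coordinates in $F$ by more than $\epsilon$. For $i\in F$, let $r_i:Y_i\to Q_i$ be a retraction as in the hypothesis, and let $Q=\prod_{i\in F}Q_i$.

Embed $X\times Q$ in the product by holding the other coordinates constant. Follow this embedding by $g$, then by the projection to $X\times\prod_{i\in F}Y_i$, and then by the retractions $r_i$. The result is a self-map of $X\times Q$ with no fixed point, contradicting Corollary 4.7. ∎

The last corollary extends Browder's continuation theorem [5] to $\lambda$-dendroids.

**Corollary 4.9.** *Let $X$ be a $\lambda$-dendroid and $h:X\times[0,1]\to X$ be a map. Then $\{(x,t):h(x,t)=x\}$ contains a continuum meeting both $X\times\{0\}$ and $X\times\{1\}$.*

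*Proof.* Otherwise this compact set is the union of disjoint closed sets $F_0$ and $F_1$, where $F_0$ misses $X\times\{1\}$ and $F_1$ misses $X\times\{0\}$. Let $\tau:X\times[0,1]\to[0,1]$ be a map equal to $1$ on $F_0$ and to $0$ on $F_1$. Then $(h,\tau)$ has no fixed point, contradicting Corollary 4.7. ∎

## CHAPTER V. FURTHER QUESTIONS

The second factor in Theorem 4.6 supplies a fixed point index, and it supplies the arcs used in Lemma 3.11 and Proposition 4.4. Neither is at hand when that factor is an arbitrary $\lambda$-dendroid.

**Question 5.1.** Does the product of two $\lambda$-dendroids have the fixed point property?

By Corollary 4.7, a tree-like continuum whose cylinder admits a map without fixed points must contain a nondegenerate indecomposable continuum. The theorem gives no information on indecomposable continua such as those of [13], [15], [16], and [20], and Bing's question for tree-like continua in general is not settled here.

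**Question 5.2.** Does there exist a tree-like continuum with the fixed point property whose cylinder does not have it? Can such a continuum be simple-$n$-od-like, with arcs as its only proper nondegenerate subcontinua?
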